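\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{{\bf A}}
\newcommand{\be}{{\bf e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Linear competition processes: an exact solution and competitive exclusion on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

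\begin{abstract}
In a linear competition process, each vertex of a graph carries a population that grows as a Yule process and loses individuals at a rate linear in the neighbouring populations. On a finite graph with equal birth rates, the surviving vertices are known to form an independent set. We give an exact solution of the process on every finite graph. Its law is a mixture of products of negative binomial distributions, governed by the mean-field SIS epidemic equations and by a system of tokens whose number never increases. We then prove competitive exclusion on infinite graphs. For mutual interaction it holds on every Cayley graph with invariant parameters. It also holds on $\Z^d$ with arbitrary inhomogeneous rates bounded above and below, where the time at which a vertex stops competing has an exponential tail. With equal birth rates, and possibly one-sided interaction, it holds on every local limit of finite graphs of bounded degree. We also find the exact decay rate of the first extinction time and an explicit quasi-stationary distribution.
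\end{abstract}

\section{Introduction}

The Yule process is the continuous time Markov chain (CTMC) that jumps from $k$ to $k+1$ at rate $\alpha k$. Its law is explicit: started from $m$, at time $t$ it is a sum of $m$ independent geometric variables with parameter $e^{-\alpha t}$. Similar formulas hold for linear birth-and-death processes with time-dependent rates~\cite{Kendall}, but they are usually lost when several processes interact.

Competition processes, which go back to \cite{Reuter} and \cite{Iglehart}, are systems of birth-and-death processes whose components raise each other's death rates. The basic questions are which components become extinct, when this happens, and what the system looks like beforehand. They are usually approached with martingales and Lyapunov functions (see e.g.\ \cite{CV}, \cite{MPW}).

This paper concerns the \emph{linear} competition process, in which births are those of a Yule process and each death rate is a linear function of the other components. Its jump chain is a P\'olya urn with removals. Shcherbakov and Volkov~\cite{SV} studied two components, with immigration. Popov, Shcherbakov and Volkov~\cite{PSV} treated any finite number of components with a common birth rate. They proved \emph{competitive exclusion}: almost surely no two survivors interact. Their proof uses eigenvectors of the interaction matrix and induction on the number of components. It gives no estimate that is uniform in this number, and it does not apply to infinite systems. Infinite graphs have been considered for other urn models, such as annihilating urns (\cite{AGJ}, following the finite case in \cite{AGJM}) and weakly reinforced urns (\cite{CH}, \cite{Qin}). We know of no earlier result on the linear competition process in infinite volume.

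We obtain three results. The first is an exact solution on an arbitrary finite graph. The exponentially growing populations are replaced by a system of tokens whose number never increases, coupled to the SIS epidemic equations of Lajmanovich and Yorke~\cite{LY}. The two systems have the same extinction times in law. Given the tokens, the populations are independent and negative binomial. The second result bounds the expected proportion of vertices that still compete at time $t$, uniformly in the size of the graph. The third, which is the main one, is competitive exclusion on infinite graphs, with exponential tails on $\Z^d$ when the interaction is mutual.

The difficulty in infinite volume is as follows. Coexistence is unstable, but a random fluctuation needs a time of order $t$ to destroy a balance that has lasted until time $t$. During that time it is exposed to extinctions at distance of order $t$, and these could in principle restore the balance. Tokens measure how finely the past has balanced the system. Since they are never created, only a few vertices can be finely balanced.

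The exact solution is an intertwining in the sense of Rogers and Pitman~\cite{RP}. We also use time reversal. Read backwards, the paths of the process are, up to an explicit weight, those of a multi-type branching process with immigration. This explains the resemblance to branching processes noted in~\cite{PSV}. For two components without births it is the reversal of the OK Corral model into Friedman's urn, due to Kingman and Volkov~\cite{KV}. The token rates are bounded by a maximum principle in the style of Li and Yau~\cite{LiYau}. The remaining tools are mass transport~\cite{AL} and a standard Peierls argument.

Section~\ref{sec-main} contains the definitions and the theorems, and Section~\ref{sec-prelim} some preparatory facts. The theorems are proved in Section~\ref{sec-proofs}, using three lemmas established in Section~\ref{sec-lemmas}. Section~\ref{sec-app} gives the law of the first extinction time, examples and an open problem.

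\section{The model and the main results}\label{sec-main}

We write $\Z_+=\{0,1,2,\dots\}$, $\be_i$ for the $i$-th unit vector and $1_D$ for the indicator of $D$. For a vector $y$ we put $\cS(y)=\{i:y_i>0\}$, and $y>0$ means that all coordinates are positive.

\begin{definition}
A \emph{network} consists of a finite or countable set $V$, birth rates $\alpha_i>0$, a non-negative matrix $\A=(a_{ij})_{i,j\in V}$ with zero diagonal, and an initial state $x\in\Z_+^V$. Vertices $i$ and $j$ are \emph{neighbours}, written $i\sim j$, if $a_{ij}+a_{ji}>0$. In the resulting graph, $d$ is the distance and $B(i,r)$ is the closed ball of radius $r$ about $i$. We abbreviate $B_i=B(i,1)$, and write $N=|V|$ when $V$ is finite.
\end{definition}

The \emph{linear competition process} (LCP) $X(t)$ starts at $x$ and makes the transitions
\begin{equation}\label{rates}
\begin{aligned}
y&\to y+\be_i&&\text{at rate }\alpha_iy_i,\\
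y&\to y-\be_i&&\text{at rate }(\A y)_i1_{\{y_i>0\}}.
\end{aligned}
\end{equation}
Thus each individual at $j$ kills at $i$ at rate $a_{ij}$.

\begin{definition}\label{Dbounded}
Let $L\ge2$ be an integer. A network is \emph{$L$-bounded} if every vertex has at most $L$ neighbours and
\[
L^{-1}\le\alpha_i\le L,\qquad a_{ij}\le L,\qquad x_i\le L\qquad\text{for all }i,j.
\]
An $L$-bounded network is \emph{mutual} if, in addition, $a_{ij}\ge L^{-1}$ whenever $i\sim j$.
\end{definition}

The LCP on an infinite $L$-bounded network is constructed in Section~\ref{sec-constr}. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $L$ and may change from line to line. Define
\[
\tau_i=\inf\{t:X_i(t)=0\},\qquad T_{ij}=\tau_i\wedge\tau_j,\qquad T_i=\max_{j\sim i}T_{ij},
\]
with $T_i=0$ if $i$ has no neighbours. Vertex $i$ is \emph{alive} at time $t$ if $\tau_i>t$. It is \emph{active} if $T_i>t$, that is, if it is alive and has a living neighbour.

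We say that \emph{competitive exclusion} holds if almost surely $T_i<\infty$ for all $i$. In that case no two survivors are neighbours. Moreover, a survivor $i$ evolves as a Yule process after time $T_i$, so $e^{-\alpha_it}X_i(t)$ has a positive finite limit.

We now describe the exact solution. For $m\in\Z_+$ and $p\in(0,1]$, let $\pi_{m,p}$ be the law of the sum of $m$ independent variables with the geometric distribution $p(1-p)^{y-1}$, $y\ge1$. In particular $\pi_{0,p}=\delta_0$ and $\pi_{m,1}=\delta_m$. For vectors $m$ and $p$ put $\Pi_{m,p}=\bigotimes_i\pi_{m_i,p_i}$.

\begin{definition}\label{Dtoken}
The \emph{token process} of a finite network is the following Markov process $(m(t),p(t))\in\Z_+^V\times(0,1]^V$. The vector $p(t)$ is continuous and solves
\begin{equation}\label{SIS}
p_j'=-\alpha_jp_j+(1-p_j)\sum_ka_{kj}\,p_k\,1_{\{m_k>0\}},\qquad j\in V.
\end{equation}
For each pair $(k,j)$ with $m_k>0$, at rate
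\begin{equation}\label{tokenrate}
a_{kj}\,m_j\,\frac{p_k}{p_j}
\end{equation}
one token is removed from $k$. It is moved to $j$ with probability $1-p_j$, and destroyed with probability $p_j$. Unless stated otherwise, $m(0)=x$ and $p(0)={\bf 1}=(1,\dots,1)$.
\end{definition}

The total number of tokens never increases, and a vertex without tokens never receives one. Also, $p_j(t)\ge p_j(0)e^{-\alpha_jt}$.

\begin{theorem}\label{Texact}
Consider any finite network. Start the token process at $(m,p)$, and start the LCP with law $\Pi_{m,p}$. Fix $t\ge0$, and let $\widetilde X$ have conditional law $\Pi_{m(t),p(t)}$ given the token process. Then
\[
\Big(\big(\cS(X(s))\big)_{s\le t},\ X(t)\Big)\quad\text{and}\quad
\Big(\big(\cS(m(s))\big)_{s\le t},\ \widetilde X\Big)
\]
have the same law. In particular, the extinction times of $X$ and of the token process have the same joint law.
\end{theorem}

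A deterministic initial state is covered, since $\Pi_{x,{\bf 1}}=\delta_x$.

\begin{remark}
If competitive exclusion holds on a finite network, then the token process eventually stops jumping. From then on, $\theta_i=e^{\alpha_it}p_i(t)$ is constant at each survivor. Theorem~\ref{Texact} therefore identifies the law of $(\lim_te^{-\alpha_it}X_i(t))_{i\in V}$. Given the tokens, its non-zero coordinates are independent gamma variables with shapes $m_i(\infty)$ and rates $\theta_i$.
\end{remark}

The next bounds do not depend on the number of vertices.

\begin{theorem}\label{Tuniform}
Consider a finite $L$-bounded network.
\begin{itemize}
\item[(a)] If it is mutual, then $\displaystyle\frac1N\sum_i\P(T_i>t)\le Ce^{-c\sqrt t}$ for all $t\ge0$.
\item[(b)] If all birth rates are equal, then $\displaystyle\frac1N\sum_{i,j}a_{ij}\P(T_{ij}>t)\le C\,\frac{\log\log t}{\log t}$ for all $t\ge3$.
\end{itemize}
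\end{theorem}

Every finite network is $L$-bounded for some $L$, so part (b) contains the exclusion theorem of~\cite{PSV}. For infinite networks we need two standard notions (see \cite{AL}, \cite{BS}).

\begin{definition}
A random connected network with a root $o$ is \emph{unimodular} if
\begin{equation}\label{MTP}
\E\sum_jF(o,j)=\E\sum_jF(j,o)
\end{equation}
for every non-negative measurable isomorphism-invariant function $F$ of a network and an ordered pair of its vertices. It is the \emph{local limit} of a sequence of (possibly random) finite networks, rooted uniformly at random, if for every $R$ the law of the ball of radius $R$ about the root, with its rates and initial state, converges in total variation to that of $B(o,R)$.
\end{definition}

Local limits are unimodular. Our main result is the following.

\begin{theorem}\label{Tmain}
Competitive exclusion holds for an $L$-bounded network in each of the following cases.
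\begin{itemize}
\item[(a)] The network is mutual, and $|B(i,r)|\le v(r)$ for all $i$ and $r$, where $\log v(r)=o(\sqrt r)$. In this case there are $c,C>0$, depending only on $L$ and $v$, such that
\[
\P(T_i>t)\le Ce^{-ct}\qquad\text{for all }i\in V\text{ and }t\ge0.
\]
\item[(b)] The network is mutual and unimodular.
\item[(c)] The network is a local limit of finite $L$-bounded networks, in each of which all birth rates are equal.
\end{itemize}
\end{theorem}

\begin{example}
Part (a) covers mutual interactions of finite range on $\Z^d$ or any subset of it. No homogeneity, symmetry or smallness of the rates is needed. Part (b) covers every Cayley graph with invariant, or stationary random, rates and initial state. Part (c) covers translation-invariant interactions of finite range on $\Z^d$ with a common birth rate. These may include one-sided edges and cycles of rock--paper--scissors type.
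\end{example}

\section{Preliminaries}\label{sec-prelim}

\subsection{The model semimartingales}

We say that a process has \emph{drift at most} $\varphi$ if subtracting $\int_0^t\varphi(s)\,ds$ leaves a local supermartingale. Recall that a non-negative local supermartingale with integrable initial value is a supermartingale. Put
\[
Y_i(t)=e^{-\alpha_it}X_i(t).
\]
By \eqref{rates}, $Y_i$ is a non-negative supermartingale.

\begin{proposition}\label{Pproduct}
Let $Z_1,\dots,Z_n$ be non-negative c\`adl\`ag supermartingales with paths of locally finite variation, no two of which jump at the same time. Then $\E\prod_lZ_l(t)\le\E\prod_lZ_l(0)$.
\end{proposition}

\begin{proof}
There are no covariation terms, so $d\prod_lZ_l=\sum_l\big(\prod_{k\ne l}Z_k(s-)\big)\,dZ_l$. Hence the product is a non-negative local supermartingale.
\end{proof}

Two neighbours that kill each other both grow more slowly than a Yule process. The next statement makes this precise. Put $\delta=1/(2L^2)$ and $c_0=\delta/L$.

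\begin{proposition}\label{Ppair}
Consider a finite mutual network, with the initial state replaced by any integrable random vector $X(0)>0$. For each ordered pair of neighbours $(i,j)$ there is a non-negative supermartingale $Z_{ij}$ of locally finite variation with the following properties. It jumps only when $X_i$ or $X_j$ jumps. Its initial value is a function of $(X_i(0),X_j(0))$ bounded by $X_i(0)+X_j(0)$. Finally,
\begin{equation}\label{pair}
Z_{ij}(t)\ge
\begin{cases}
\delta\,e^{c_0(T_{ij}\wedge t)}\,Y_i(t),&\text{if }\tau_i>t,\\
\delta\,e^{(c_0-\alpha_i)\tau_i}\,X_j(\tau_i),&\text{if }\tau_i\le t.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Write $\{i,j\}=\{k,l\}$ with $\alpha_k\le\alpha_l$. Before time $T_{ij}$, the drift of $X_k+\delta X_l$ is at most
\[
\Big(\alpha_k-\frac\delta L\Big)X_k+\Big(\alpha_l-\frac1{\delta L}\Big)\delta X_l\le(\alpha_k-c_0)(X_k+\delta X_l),
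\]
because $\alpha_l-2L\le-L\le\alpha_k-c_0$. For $s\le T_{ij}$ put
\[
Z_{ij}(s)=e^{(c_0-\alpha_k)s}\big(X_k(s)+\delta X_l(s)\big)\ \ge\ \delta e^{(c_0-\alpha_i)s}\big(X_i(s)+X_j(s)\big).
\]
If $i$ dies at time $T_{ij}$, keep $Z_{ij}$ constant afterwards. Otherwise continue it as $Z_{ij}(T_{ij})Y_i(s)/Y_i(T_{ij})$. This defines a supermartingale, and \eqref{pair} follows from the last display. (The second bound is trivial if $X_j(\tau_i)=0$.)
\end{proof}

\subsection{Construction of the process}\label{sec-constr}

Consider an $L$-bounded network. Take independent Poisson processes $\cN_i$, $i\in V$, and $\cN_{ij}$, for ordered pairs $i\sim j$, of unit intensity on $(0,\infty)^2$. A \emph{solution} is an adapted process, with finitely many jumps at each vertex in bounded time, that evolves by the following rules.
\begin{itemize}
\item A point $(t,u)$ of $\cN_i$ increases $X_i$ by one if $u\le\alpha_iX_i(t-)$.
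\item A point $(t,u)$ of $\cN_{ij}$ decreases $X_i$ by one if $u\le a_{ij}X_j(t-)$ and $X_i(t-)>0$.
\end{itemize}
Any solution satisfies $X_i\le\hat X_i$, where $\hat X_i$ is the Yule process driven by $\cN_i$ and started from $L$. The processes $\hat X_i$ are independent, and $\E\hat X_i(t)\le Le^{Lt}$.

If the initial state has finite support, there is a unique solution, namely the CTMC \eqref{rates}. Let $X^{o,R}$ be the solution started from $x1_{B(o,R)}$. It is the LCP on the finite network $B(o,R)$.

\begin{proposition}\label{Pspeed}
Let $X$ be a solution started from $x$, let $R\ge1$ be an integer, and put $C_0=L+eL^3$. Let $F_o$ be the event that $X$ and $X^{o,R}$ differ somewhere on $B_o\times[0,t]$. If $o_1,\dots,o_n$ are at mutual distances greater than $2R+2$, then
\[
\P(F_{o_1}\cap\dots\cap F_{o_n})\le\big(eL^2e^{C_0t-R}\big)^n.
\]
\end{proposition}

\begin{proof}
Fix $o$ and put $D_j=|X_j-X^{o,R}_j|$. Births increase $D_j$ at rate $\alpha_jD_j$. If $j$ is alive in both processes, a point of $\cN_{jk}$ affects exactly one of them at rate $a_{jk}D_k$. If $j$ is alive in only one, kills can only decrease $D_j$. So $D_j$ has drift at most $\alpha_jD_j+\sum_ka_{jk}D_k$. If $d(o,j)=R+1$, then $D_j=X_j$, and its drift is at most $\alpha_jD_j$. It follows that
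\[
\Phi=\sum_{j\in B(o,R+1)}(eL)^{-d(o,j)}D_j
\]
has drift at most $C_0\Phi$. Moreover, $\Phi(0)\le L\cdot L^{R+1}(eL)^{-R-1}\le Le^{-R}$.

Stop the supermartingale $e^{-C_0s}\Phi(s)$ at the first discrepancy on $B_o$. On $F_o$ its value at time $t$ is at least $e^{-C_0t}/(eL)$. It jumps only at points of the processes $\cN_j$ and $\cN_{jk}$ with $j\in B(o,R+1)$. The balls $B(o_l,R+1)$ are disjoint, so Proposition~\ref{Pproduct} and Markov's inequality finish the proof.
\end{proof}

Apply the proposition to compare each of $X^{o,R}$ and $X^{o,R+1}$ with $X^{j,R-d(o,j)}$. By the Borel--Cantelli lemma, the restriction of $X^{o,R}$ to $B_j\times[0,t]$ is almost surely the same for all large $R$. The limit is a solution on the connected component of $o$, and the proposition shows that it is the only one. This defines the LCP on any $L$-bounded network.

\subsection{The negative binomial distribution}

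For a function $f$ on $\Z_+$ of polynomial growth, write $\av f_m=\sum_y\pi_{m,p}(y)f(y)$ and
\[
{\sf b}f(y)=y\big(f(y+1)-f(y)\big),\qquad{\sf d}f(y)=\big(f(y-1)-f(y)\big)1_{\{y>0\}}.
\]

\begin{proposition}\label{PNB}
With $q=1-p$,
\begin{gather*}
p\,\partial_p\av f_m=m\big(\av f_m-\av f_{m+1}\big)=-\av{{\sf b}f}_m,\\
\av{{\sf d}f}_m=p\big(\av f_{m-1}-\av f_m\big)1_{\{m>0\}},\qquad
\av{yf}_m=m\av f_m+\frac{mq}p\av f_{m+1}.
\end{gather*}
\end{proposition}

\begin{proof}
These are identities between sequences indexed by $y$, so it suffices to check them for $f(y)=z^y$, $0<z<1$. Then $\av f_m=G^m$, where $G=pz/(1-qz)$. The claims follow from
\begin{gather*}
1-G=\frac{1-z}{1-qz},\qquad p\,\partial_pG=G(1-G),\\
\Big(\frac1z-1\Big)G=p(1-G),\qquad z\,\partial_zG=\frac G{1-qz}=G\Big(1+\frac qpG\Big).\qedhere
\end{gather*}
\end{proof}

\section{Proofs of theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{Texact}}

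The generator of $X$ is
\[
Q=\sum_j\alpha_j{\sf b}_j+\sum_{k,j}a_{kj}\,y_j\,{\sf d}_k,
\]
where a subscript indicates the coordinate on which the operator acts. For bounded $f$ on $\Z_+^V$, let $\av f_{m,p}$ be its mean under $\Pi_{m,p}$. We often omit $p$, and we put $q_j=1-p_j$.

By Proposition~\ref{PNB}, $\av{{\sf b}_jf}_m=-p_j\partial_{p_j}\av f_m$. Next let $k\ne j$. If $m_k=0$, then $\av{y_j{\sf d}_kf}_m=0$. If $m_k>0$, then
\begin{align*}
\av{y_j{\sf d}_kf}_m
&=m_jp_k\Big[\av f_{m-\be_k}-\av f_m+\frac{q_j}{p_j}\big(\av f_{m-\be_k+\be_j}-\av f_{m+\be_j}\big)\Big]\\
&=m_j\frac{p_k}{p_j}\Big[p_j\av f_{m-\be_k}+q_j\av f_{m-\be_k+\be_j}-\av f_m\Big]+q_jp_k\,\partial_{p_j}\av f_m.
\end{align*}
Summing, and comparing with \eqref{SIS} and \eqref{tokenrate}, we obtain
\begin{equation}\label{intertwine}
\av{Qf}_{m,p}=\mathcal G\av f_{m,p},
\end{equation}
where $\mathcal G$ is the generator of the token process.

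Let $P_t$ be the semigroup of $X$ and put $f_s=P_{t-s}f$. Then $\partial_sf_s=-Qf_s$, and $|Qf_s(y)|$ grows at most linearly in $y$, uniformly in $s$. On $[0,t]$ the vector $m$ takes finitely many values and $p$ is bounded away from zero. Hence the token rates are bounded, and the series $\av{f_s}_{m,p}$ may be differentiated termwise in $s$ and $p$. By \eqref{intertwine}, $\av{f_s}_{m(s),p(s)}$ is a bounded martingale. Therefore
\begin{equation}\label{semigroup}
\av{P_tf}_{m,p}=\E_{m,p}\av f_{m(t),p(t)}.
\end{equation}
Under $\Pi_{m,p}$ we have $\cS(y)=\cS(m)$ almost surely. So, for $U\subseteq V$,
\begin{equation}\label{support}
\av{1_{\{\cS(\cdot)=U\}}f}_{m,p}=1_{\{\cS(m)=U\}}\av f_{m,p}.
\end{equation}
Use \eqref{semigroup} and \eqref{support} alternately along times $0\le t_1<\dots<t_r=t$. This shows that the two objects in the theorem have the same finite-dimensional distributions, and hence the same law.\qed

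\subsection{Proof of Theorem~\ref{Tuniform}}

We need three lemmas, whose proofs are postponed to Section~\ref{sec-lemmas}. The first says that each token acts at a bounded rate.

\begin{lemma}\label{Lharnack}
For the token process of a finite $L$-bounded network, started from $(x,{\bf 1})$,
\[
\sum_ka_{kj}1_{\{m_k(t)>0\}}\frac{p_k(t)}{p_j(t)}\le5L^2\qquad\text{for all }j\text{ and }t.
\]
In particular, in a mutual network $p_k(t)/p_j(t)\le5L^3$ whenever $k\sim j$ and $m_k(t)>0$.
\end{lemma}

The second comes from time reversal. Fix $t>0$, and define
\begin{equation}\label{xi}
\xi_i=\begin{cases}
e^{-\alpha_i\tau_i}(\A X(\tau_i))_i,&\text{if }\tau_i\le t,\\
Y_i(t),&\text{if }\tau_i>t,
\end{cases}
\qquad\qquad h(u)=\frac1{\sqrt u\,(1+u)}.
\end{equation}

\begin{lemma}\label{Lreverse}
Consider a finite network with a random initial state $X(0)>0$ such that $\P(X(0)=y)\le\kappa$ for all $y$. For any numbers $b_i>0$ and any measurable $g\ge0$,
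\[
\E\Big[\prod_{i:\,\tau_i\le t}\frac{g(\tau_i)}{\xi_i/b_i}\prod_{i:\,\tau_i>t}h(\xi_i/b_i)\Big]
\le\kappa\prod_{i\in V}b_i\Big(\pi+\int_0^tg(s)\,ds\Big).
\]
\end{lemma}

The third says that the total duration of competition is short if the initial law is spread out.

\begin{lemma}\label{Lmoment}
Consider a finite mutual network, with the initial state replaced by independent integrable variables $X_i(0)\ge1$. Suppose that $\P(X_i(0)=y)\le\kappa_i$ for all $y$, and put $b_i=\sum_{j\in B_i}\E X_j(0)$. Then
\[
\E\exp\Big(c\sum_iT_i\Big)\le\prod_i(C\kappa_ib_i).
\]
\end{lemma}

\paragraph{Proof of part (a).}
Put $n(s)=N^{-1}\sum_i\P(T_i>s)$. Fix $s$ and write $(m,p)=(m(s),p(s))$. Let $\cA$ be the set of vertices that have a token and a neighbour with a token. By Theorem~\ref{Texact} and the Markov property of $X$,
\[
Nn(s)=\E|\cA|,\qquad N\int_s^\infty n(u)\,du=\sum_i\E(T_i-s)^+=\E\,\Psi(m,p).
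\]
Here $\Psi(m,p)$ is the mean of $\sum_iT_i$ for the LCP started with law $\Pi_{m,p}$.

Only the subnetwork $\cA$ contributes to $\Psi(m,p)$, and we apply Lemma~\ref{Lmoment} to it. For $m_i\ge1$, the law $\pi_{m_i,p_i}$ has mean $m_i/p_i$. Its atoms are at most $p_i$, since it has a geometric convolution factor. By Lemma~\ref{Lharnack},
\[
\kappa_ib_i=\sum_{j\in B_i\cap\cA}m_j\frac{p_i}{p_j}\le5L^3M_i,\qquad\text{where }M_i=\sum_{j\in B_i}m_j.
\]
Tokens are never created, so $\sum_iM_i\le L(L+1)N$. Two applications of Jensen's inequality give
\[
\Psi(m,p)\le C\sum_{i\in\cA}\log(CM_i)\le C|\cA|\log\frac{CN}{|\cA|}.
\]
We may assume that $C\ge e$, so that $z\log(C/z)$ is concave and increasing on $[0,1]$. Taking expectations, we get
\[
\int_s^\infty n(u)\,du\le Cn(s)\log\frac C{n(s)}.
\]
Suppose that $n(s)\le e^{-k}$ for an integer $k\ge0$. Then the integral is at most $C'(k+1)e^{-k}$, with $C'=C'(L)$. Since $n$ is non-increasing, $n\big(s+eC'(k+1)\big)\le e^{-k-1}$. By induction from $n(0)\le1$, we have $n(t)\le e^{-k}$ for $t\ge eC'k^2$. This proves (a).

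\paragraph{Proof of part (b).}
Vertices with $x_i=0$ can be discarded, so assume that $x>0$. Each $(\A Y)_i$ is a non-negative supermartingale. Since the birth rates are equal, $Y_i$ has drift $-(\A Y)_i$ before $\tau_i$. Hence
\[
U_i(s)=Y_i(s)+s\,(\A Y(s))_i,
\]
stopped at $\tau_i$, is also a non-negative supermartingale. It follows that the variables
\[
R_i=1+Y_i(t)+(\A Y(t\wedge\tau_i))_i+\sum_{k\in B_i}U_k(t\wedge\tau_k)
\]
satisfy $\E R_i\le C$.

Put $\beta_i=\sum_ka_{ki}1_{\{\tau_k>t\}}\le L^2$. If $\tau_i\le t$, then $U_i(\tau_i)=\tau_i\xi_i$, so $(1+\tau_i)\xi_i\le R_i$. If $\tau_i>t$, then $U_k(t)\ge ta_{ki}\xi_i$ for every living $k$, so $(1+t\beta_i)\xi_i\le R_i$. In the latter case
\[
h(\xi_i)\ge\tfrac12(1+t\beta_i)^{1/2}R_i^{-3/2}.
\]
Lemma~\ref{Lreverse}, with $\kappa=b_i=1$ and $g(s)=1/(1+s)$, now gives
\[
\E\Big[\prod_iR_i^{-3/2}\prod_{i:\,\tau_i>t}(1+t\beta_i)^{1/2}\Big]\le\big(2\pi+2\log(1+t)\big)^N.
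\]
By Jensen's inequality, for $t\ge3$,
\[
\E\sum_{i:\,\tau_i>t}\log(1+t\beta_i)\le CN\log\log t.
\]
By concavity, $\log(1+t\beta_i)\ge L^{-2}\beta_i\log(1+tL^2)$. Finally, $\sum_{i:\,\tau_i>t}\beta_i=\sum_{k,i}a_{ki}1_{\{T_{ki}>t\}}$, and (b) follows.\qed

\subsection{Proof of Theorem~\ref{Tmain}}

\subsubsection{Networks of slow growth}

We prove part (a). Here constants may also depend on $v$. Fix a vertex $o$.

\paragraph{Step 1: at a large fixed time the active clusters are small.}
Let $t\ge1$ and $R=\lceil(C_0+1)t\rceil$. Let $E_i$ be the event that $X^{i,R}$ has an active vertex at time $t$, and let $F_i$ be as in Proposition~\ref{Pspeed}. If $i$ is active in $X$ at time $t$, then $E_i\cup F_i$ occurs. Put
\[
\eps=\max\big(Cv(R)e^{-c\sqrt t},\ eL^2e^{-t}\big),
\]
with the constants of Theorem~\ref{Tuniform}(a), so that $\P(E_i)\le\eps$. We take $t$ so large that $\eps\le1$.

Consider $n$ vertices at mutual distances greater than $2R+2$. Their events $E_i$ are independent, and any $l$ of their events $F_i$ occur together with probability at most $\eps^l$. If all $n$ vertices are active, then at least half of the $E_i$ or at least half of the $F_i$ occur. So they are all active with probability at most $(2\sqrt\eps)^n$.

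Let $\cC$ be the connected component of $o$ in the set of vertices active at time $t$, with $\cC=\emptyset$ if $o$ is not active. Put $\Delta=v(2R+3)$, and suppose that $|\cC|\ge n\Delta$. Since $\cC$ is connected, we can choose $o_1=o,o_2,\dots,o_n$ in $\cC$ so that each $o_{l+1}$ is at distance exactly $2R+3$ from $\{o_1,\dots,o_l\}$. These vertices form a connected set in the graph that joins vertices at distance at most $2R+3$, and this graph has degrees at most $\Delta$. In such a graph, at most $\Delta^{2n}$ connected sets of size $n$ contain a given vertex. Therefore
\[
\P(|\cC|\ge n\Delta)\le\big(2\Delta^2\sqrt\eps\big)^n.
\]
Since $\log v(r)=o(\sqrt r)$, we have $\Delta^2\sqrt\eps\to0$ as $t\to\infty$. Fix $t=t_0$ with $2\Delta^2\sqrt\eps\le1/e$. Then $\P(|\cC|\ge n)\le Ce^{-cn}$ for all $n$.

\paragraph{Step 2: a small cluster settles quickly.}
Put $H=\sum_{i\in\cC}\log(2\hat X_i(t_0))$. For a fixed set $U$ of size $n$, independence and Markov's inequality give
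\[
\P\Big(\sum_{i\in U}\log(2\hat X_i(t_0))>w\Big)\le e^{-w}\big(2Le^{Lt_0}\big)^n.
\]
Sum over connected sets $U\ni o$ of size at most $\eta w$, where $\eta>0$ is small. This yields
\begin{equation}\label{Htail}
\P(H>w)\le\P(|\cC|>\eta w)+e^{-w}\sum_{n\le\eta w}\big(2L^3e^{Lt_0}\big)^n\le Ce^{-cw}.
\end{equation}

At time $t_0$, every living neighbour of a vertex of $\cC$ belongs to $\cC$. So, given the past, the coordinates in $\cC$ evolve after $t_0$ as an LCP on the finite network $\cC$. Apply Lemma~\ref{Lmoment} to it with $\kappa_i=1$. Here $b_i\le\prod_{j\in B_i\cap\cC}2\hat X_j(t_0)$ and $|\cC|\le H/\log2$, so the bound in the lemma is at most $e^{CH}$. Consequently,
\[
\P(T_o>t_0+u)\le\P(H>w)+e^{-cu+Cw}.
\]
Take $w=cu/(2C)$ and use \eqref{Htail}. This proves (a).

\subsubsection{Unimodular networks}

We prove part (b). On any $L$-bounded network, let $p(t)\in[0,1]^V$ solve \eqref{SIS} with $p(0)={\bf 1}$ and with $1_{\{X_k>0\}}$ in place of $1_{\{m_k>0\}}$. The right-hand side of the $j$-th equation is a Lipschitz function of $(p_k)_{k\in B_j}$, uniformly in $j$. So Picard iteration gives a unique solution. It also shows that changing the indicators outside $B(o,r)$ changes $p_o(s)$ by at most $(Cs)^r/r!$.

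\paragraph{Step 1: a vertex with few tokens soon becomes inactive.}
We claim that on every mutual network, for every integer $K\ge1$ and every $s\ge0$,
\begin{equation}\label{local}
\P(s<T_o\le s+1)\ge c_K\Big(\P(T_o>s)-\frac1K\E\big[p_o(s)X_o(s)\big]\Big),
\end{equation}
where $c_K>0$ depends only on $K$ and $L$.

First let the network be finite. Since $p(s)$ is a function of the history of the set of living vertices, Theorem~\ref{Texact} gives $\E[p_o(s)X_o(s)]=\E m_o(s)$. The same theorem allows us to compute the law of $T_o$ in the token process.

By Lemma~\ref{Lharnack}, while $o$ is active it loses tokens at rate at least $1/(5L^4)$, and it gains tokens at rate at most $5L^2m_o$. We can therefore realise the evolution after time $s$ by thinning, using two independent Poisson processes. Each point of the first, of rate $1/(5L^4)$, causes a loss if $o$ is active. While $m_o\le K$, gains occur only at points of the second, of rate $5L^2K$. With some probability $c_K>0$, the first has at least $K$ points in $(s,s+1]$ and the second has none. On this event, if $m_o(s)\le K$, then $o$ is inactive by time $s+1$. Markov's inequality now gives \eqref{local}.

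For an infinite network, apply \eqref{local} to $X^{o,R}$ and let $R\to\infty$. The processes eventually agree with $X$ on every finite space-time window, so the corresponding values of $p_o(s)$ converge. Since $p_oX_o\le\hat X_o$, dominated convergence proves the claim.

\paragraph{Step 2: tokens do not accumulate.}
Now let the network be unimodular, and let $\P$ and $\E$ include the average over the network. The terms containing $\alpha_o$ cancel in the drift of $p_oX_o$, which equals
\[
(1-p_o)X_o\sum_ka_{ko}p_k1_{\{X_k>0\}}-p_o1_{\{X_o>0\}}\sum_ja_{oj}X_j.
\]
At a fixed time, let $F(k,j)$ be the conditional mean of $a_{kj}p_k1_{\{X_k>0\}}X_j$ given the network. The expected drift is at most $\E\sum_kF(k,o)-\E\sum_jF(o,j)$, which is zero by \eqref{MTP}. Hence $\E[p_o(s)X_o(s)]\le L$ for all $s$.

Average \eqref{local} over the network and let $s\to\infty$. The left-hand side tends to zero, so $\P(T_o=\infty)\le L/K$. As $K$ is arbitrary, $T_o<\infty$ almost surely. Finally, apply \eqref{MTP} with $F(k,j)$ equal to the conditional probability of $\{T_j=\infty\}$ given the network. The right-hand side vanishes, so almost surely $T_j<\infty$ for every $j$. This proves (b).

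\subsubsection{Local limits}

We prove part (c). Fix $t\ge3$. By Proposition~\ref{Pspeed}, the quantity $\sum_ja_{oj}\P(T_{oj}>t)$ is determined by the network $B(o,R)$ up to an error of at most $Ce^{C_0t-R}$. This holds uniformly over $L$-bounded networks. Therefore the bound of Theorem~\ref{Tuniform}(b) passes to the local limit:
\[
\E\sum_ja_{oj}1_{\{T_{oj}>t\}}\le C\,\frac{\log\log t}{\log t}.
\]
Letting $t\to\infty$, we see that almost surely $T_{oj}<\infty$ whenever $a_{oj}>0$. The limit is unimodular, so, as at the end of part (b), the same holds with any vertex in place of $o$. Thus $T_{ij}<\infty$ for all $i\sim j$.\qed

\section{Proofs of lemmas}\label{sec-lemmas}

\subsection{Proof of Lemma~\ref{Lharnack}}

Fix a path of the token process. Put $\ell_j=\log p_j$ and $q_j=1-p_j$, and note that $-\alpha_jt\le\ell_j(t)\le0$. For a given $j$, write $a_k=a_{kj}1_{\{m_k>0\}}$ and $z_k=p_k/p_j$. Between extinction times, \eqref{SIS} gives
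\begin{equation}\label{ell}
\begin{aligned}
\ell_j'&=-\alpha_j+q_j\sum_ka_kz_k,\\
\ell_j''&=-p_j\ell_j'\sum_ka_kz_k+q_j\sum_ka_kz_k(\ell_k'-\ell_j').
\end{aligned}
\end{equation}
At an extinction time $\ell_j'$ can only jump down. We take it to be right-continuous, and define
\[
G_j(t)=t\ell_j'(t)+\ell_j(t)-3L^2t,\qquad\text{so that }G_j(0)=0.
\]

We claim that $G_j\le0$ for all $j$. Otherwise, for some $\eps>0$ there is a first time $t>0$ at which $\max_kG_k\ge\eps$. Evaluate all quantities at $t-$. Since jumps are downward, there is $j$ with $G_j=\eps\ge G_k$ for all $k$, and $G_j'\ge0$. For this $j$,
\[
t\ell_j'=\eps-\ell_j+3L^2t>0,\qquad t(\ell_k'-\ell_j')=G_k-G_j-\log z_k\le-\log z_k.
\]
By \eqref{ell} and the inequality $z(2-\log z)\le e$,
\[
G_j'=2\ell_j'+t\ell_j''-3L^2\le q_j\sum_ka_kz_k(2-\log z_k)-3L^2\le eL^2-3L^2<0.
\]
This contradiction proves the claim.

It follows that $\ell_j'\le3L^2-\ell_j/t\le3L^2+\alpha_j$ for $t>0$. So $q_j\sum_ka_kz_k\le3L^2+2L\le4L^2$, and this is trivial at $t=0$. Also, $p_j\sum_ka_kz_k=\sum_ka_kp_k\le L^2$. Adding the two bounds proves the lemma.\qed

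\subsection{Proof of Lemma~\ref{Lreverse}}

Fix a set $D\subseteq V$, distinct times $u=(u_i)_{i\in D}$ in $(0,t)$, and a state $y$ with $\cS(y)=V\setminus D$. Define a process that starts from $y$ at time $t$ and runs backwards in time. In a state $z$, for each $i\in\cS(z)$, it jumps
\[
z\to z-\be_i\ \text{ at rate }\alpha_i(z_i-1),\qquad z\to z+\be_i\ \text{ at rate }(\A z)_i.
\]
In addition, for each $i\in D$, coordinate $i$ is changed from $0$ to $1$ at the deterministic time $u_i$.

Consider a path of $X$ on $[0,t]$ that ends at $y$ and in which each $i\in D$ dies at time $u_i$. Its density with respect to the jump times is the product of three factors: the probability of the initial state, the rates of its jumps, and the exponential of minus the integrated total rate. We compare it with the density of the reversed path under the backward process.
\begin{itemize}
\item A birth $z-\be_i\to z$ has rate $\alpha_i(z_i-1)$, which is the rate of the reversed jump.
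\item A kill $z+\be_i\to z$ has rate $(\A z)_i$, because $a_{ii}=0$. If $z_i>0$, this is the rate of the reversed jump. If $z_i=0$, it is an extra factor $(\A X(u_i))_i$.
\item In a state $z$, the total forward rate exceeds the total backward rate by $\sum_{i\in\cS(z)}\alpha_i$.
\end{itemize}
So the forward density is at most the backward density multiplied by
\[
\kappa\prod_{i\in V}e^{-\alpha_i(\tau_i\wedge t)}\prod_{i\in D}(\A X(\tau_i))_i.
\]
For fixed $D$, $u$ and $y$, the backward densities have total mass at most one. Hence, for any measurable $\Phi\ge0$,
\[
\E\bigg[\frac{\Phi\big((\tau_i)_{i\in D},X(t)\big)\prod_{i\in V}e^{\alpha_i(\tau_i\wedge t)}}{\prod_{i\in D}(\A X(\tau_i))_i}\,;\ \cS(X(t))=V\setminus D\bigg]
\le\kappa\sum_y\int_{[0,t]^D}\Phi(u,y)\,du,
\]
where the sum is over $y$ with $\cS(y)=V\setminus D$. Take
\[
\Phi(u,y)=\prod_{i\in D}b_ig(u_i)\prod_{i\notin D}e^{-\alpha_it}h\big(e^{-\alpha_it}y_i/b_i\big).
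\]
The random variable on the left is then the one in the lemma. Since $h$ is decreasing,
\[
\sum_{y_i\ge1}e^{-\alpha_it}h\big(e^{-\alpha_it}y_i/b_i\big)\le b_i\int_0^\infty h(w)\,dw=\pi b_i.
\]
Summing over $D$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{Lmoment}}

A positive integer variable with atoms at most $\kappa_i$ has mean at least $1/(2\kappa_i)$. So $\kappa_ib_i\ge1/2$, and vertices without neighbours can be discarded. With $Z_{ij}$ from Proposition~\ref{Ppair}, define the supermartingales
\[
R_i(s)=1+\frac L{\delta b_i}\sum_{j\sim i}Z_{ij}(s).
\]
They satisfy $\E R_i(0)\le1+L^2/\delta$. Fix $t$, and write $R_i=R_i(t)$ and $S_i=T_i\wedge t$.

If $\tau_i\le t$, then $S_i=\tau_i$, because $i$ is killed by a living neighbour. In this case we multiply the second bound in \eqref{pair} by $a_{ij}\le L$ and sum over $j$. If $\tau_i>t$, we use the first bound for a neighbour $j$ with the largest $T_{ij}$. In both cases
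\[
\xi_i/b_i\le R_ie^{-c_0S_i}.
\]
Apply Lemma~\ref{Lreverse} with $g(s)=e^{-c_0s/2}$ and $\kappa=\prod_i\kappa_i$. Since $R_i\ge1$, the factor of vertex $i$ on the left is at least $\frac12e^{c_0S_i/2}R_i^{-3/2}$, whether $i$ is alive or not. Thus
\begin{equation}\label{first}
\E\prod_ie^{c_0S_i/2}R_i^{-3/2}\le\prod_i(C\kappa_ib_i).
\end{equation}

It remains to remove the $R_i$. Each vertex has at most $L^2$ others within distance two. So $V$ can be split into $K=L^2+1$ classes, within each of which the balls $B_i$ are disjoint. In one class, the processes $R_i(\cdot)$ have independent initial values and no common jumps. By Proposition~\ref{Pproduct}, the product of the $R_i$ over a class of size $n$ has mean at most $C^n$. H\"older's inequality then gives
\begin{equation}\label{second}
\E\prod_iR_i^{1/K}\le C^N.
\end{equation}
Put $\gamma=2/(3K+2)$, so that $3\gamma/2=(1-\gamma)/K$. By H\"older's inequality, \eqref{first} and \eqref{second},
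\begin{align*}
\E\exp\Big(\frac{\gamma c_0}2\sum_iS_i\Big)
&=\E\Big[\Big(\prod_ie^{c_0S_i/2}R_i^{-3/2}\Big)^\gamma\Big(\prod_iR_i^{1/K}\Big)^{1-\gamma}\Big]\\
&\le C^N\prod_i(\kappa_ib_i)^\gamma\le\prod_i(C\kappa_ib_i).
\end{align*}
The last step uses $\kappa_ib_i\ge1/2$. Letting $t\to\infty$ proves the lemma.\qed

\section{Appendices}\label{sec-app}

\subsection{Appendix 1: the first extinction time}

Consider a finite network, and put $\sigma=\min_i\tau_i$. In this section $p(t)$ is the deterministic solution of
\begin{equation}\label{SIS0}
p_j'=-\alpha_jp_j+(1-p_j)\sum_ka_{kj}p_k,\qquad p(0)={\bf 1}.
\end{equation}
Suppose that $x={\bf 1}$. Then the first jump of the token process is an extinction, so Theorem~\ref{Texact} gives
\begin{equation}\label{sigma}
\P(\sigma>t)=\exp\Big(-\int_0^t\sum_{k,j}a_{kj}\frac{p_k(s)}{p_j(s)}\,ds\Big).
\end{equation}
Moreover, given $\sigma>t$, the components $X_j(t)$ are independent and geometric with parameters $p_j(t)$.

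Now let $N\ge2$, let all birth rates equal $\alpha$, and let $\A$ be irreducible with Perron--Frobenius eigenvalue $\lambda_1$. We use the following theorem of Lajmanovich and Yorke~\cite{LY} on solutions of the equations \eqref{SIS0} in $[0,1]^N$. If $\alpha\ge\lambda_1$, all solutions tend to zero. If $\alpha<\lambda_1$, there is an equilibrium $p^*\in(0,1)^N$ that attracts all non-zero solutions.

The same threshold separates the two cases of the proof in~\cite{PSV}. It also governs the exact decay rate.

\begin{proposition}
For every initial state $x>0$,
\[
\lim_{t\to\infty}-\frac1t\log\P(\sigma>t)=
\begin{cases}
N\lambda_1,&\text{if }\alpha\ge\lambda_1,\\[2pt]
\displaystyle\sum_j\frac\alpha{1-p_j^*},&\text{if }\alpha<\lambda_1.
\end{cases}
\]
If $\alpha<\lambda_1$, the product of geometric laws $\Pi_{{\bf 1},p^*}$ is a quasi-stationary distribution for the LCP killed at time $\sigma$.
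\end{proposition}

\begin{proof}
The killed chain is irreducible on $\{y>0\}$, so by the Markov property it suffices to treat $x={\bf 1}$. By \eqref{SIS0}, for $t>0$,
\[
\sum_ka_{kj}\frac{p_k}{p_j}=\frac{(\log p_j)'+\alpha}{1-p_j}.
\]
If $\alpha<\lambda_1$, this converges to $\alpha/(1-p_j^*)$. If $\alpha\ge\lambda_1$, then $p(t)\to0$. So, for each $\eps\in(0,1)$ and all large $t$,
\[
(1-\eps)\A^{\sf T}p-\alpha p\le p'\le\A^{\sf T}p-\alpha p.
\]
Comparison with multiples of the positive eigenvector of $\A^{\sf T}$ gives $t^{-1}\log p_j(t)\to\lambda_1-\alpha$. Hence the time average of $\sum_ka_{kj}p_k/p_j$ tends to $\lambda_1$. In both cases the limit follows from \eqref{sigma}.

For the last claim, start the token process at $({\bf 1},p^*)$. It stays there until the first extinction, and Theorem~\ref{Texact} applies.
\end{proof}

\subsection{Appendix 2: examples}

\begin{example}[The exponential tail is optimal]
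In an $L$-bounded network, let $i\sim j$ and $x_i,x_j\ge1$. Consider the processes $\cN_k$ with $k\in B_i\cup B_j$, together with all $\cN_{ik}$ and $\cN_{jk}$. With probability at least $e^{-Ct}$, none of them has a point in $[0,t]\times(0,L^2]$. On this event the components in $B_i\cup B_j$ stay at most $L$, and there are no kills at $i$ or $j$ up to time $t$. So $\P(T_i>t)\ge e^{-Ct}$.

These events are independent for distant edges. Consider a mutual nearest-neighbour network on $\{1,\dots,n\}^d$ with $x>0$. The above bound, together with Theorem~\ref{Tmain}(a) and a union bound, shows that
\[
c\log n\le\max_iT_i\le C\log n
\]
with probability tending to one as $n\to\infty$. Here the constants depend on $L$ and $d$.
\end{example}

\begin{example}[The set of survivors]
In the setting of Theorem~\ref{Tmain}(a), take $t=R/(C_0+1)$. If $T_o\le t$, and $X$ agrees with $X^{o,R}$ on $B_o\times[0,t]$, then $o$ survives in both processes or in neither. By Proposition~\ref{Pspeed}, this happens with probability at least $1-Ce^{-cR}$. Processes on disjoint balls are independent. So the survivors form a random independent set whose correlations decay exponentially with the distance.
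\end{example}

\begin{example}[A one-sided edge]
Let $V=\{1,2\}$, $a_{21}=\beta>0$, $a_{12}=0$, $\alpha_1=\alpha_2=\alpha$ and $x={\bf 1}$. In \eqref{SIS0} we have $p_2=e^{-\alpha t}$, and $\theta=e^{\alpha t}p_1$ solves $\theta'=\beta(1-e^{-\alpha t}\theta)$. Hence $\theta(t)=\beta t+O(1)$. By \eqref{sigma}, $\P(T_{12}>t)=\exp(-\int_0^t\beta/\theta(s)\,ds)$, which is of order $1/t$. So the bounds in Theorems~\ref{Tuniform}(a) and~\ref{Tmain}(a) fail without mutuality.
\end{example}

\subsection{Appendix 3: an open problem}

We do not know whether competitive exclusion holds on \emph{every} $L$-bounded mutual network. By \eqref{local}, it can fail at a vertex $o$ only if $\E[p_o(s)X_o(s)]\to\infty$, that is, only if tokens flow to $o$ from infinity. Theorem~\ref{Tmain} gives exclusion under slow growth and under unimodularity. The remaining case is that of inhomogeneous, or non-unimodular, networks of fast growth.

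\end{document}
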